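\documentclass[10pt,prd,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abar}{\overline{\mathcal{A}}}

\begin{document}
\title{Complex new physics in purely leptonic $B^*_s$ decays without lepton polarimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The muon longitudinal polarization asymmetry in $B_s^*\to\mu^+\mu^-$ has been proposed as a way to separate the $C_9$ and $C_9=-C_{10}$ explanations of the $b\to s l^+l^-$ anomalies. The proposal requires a measurement of the muon spin, and it was reported to fail for complex Wilson coefficients. We remove both restrictions. We prove that imaginary parts move the CP-averaged predictions of the two solutions apart, so that real coefficients are the worst case. For the fit that gave the overlapping values $0.91\pm0.13$ and $0.99\pm0.11$, we obtain $\le0.937$ and $\ge0.991$, with imaginary parts of any size. We also show that the asymmetry equals a ratio of two angular moments in $B_c\to B_s^*l'\nu$, which involves no lepton spin and no form factor. Flavor-tagged data then give the complex coefficients in closed form, and the ratio of their imaginary parts with no hadronic input. For the $\tau$ and $e$ channels we construct an observable which, for new physics in $C_9$, is linear in ${\rm Re}\,C_9$ and independent of all weak and strong imaginary parts. The required event samples remain beyond present experiments.
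\end{abstract}

\maketitle

\section{Introduction}

Decays induced by the flavor changing neutral current transition $b\to sl^+l^-$ have been in tension with the Standard Model (SM) for more than a decade. The present situation is as follows.
\begin{enumerate}
\item Several $b\to s\mu^+\mu^-$ branching ratios and angular observables differ from their SM predictions. Global fits describe them by a shift of the Wilson coefficient (WC) $C_9$~\cite{ACLM}.
\item The ratios $R_K$ and $R_{K^*}$ now agree with the SM~\cite{RK}, so that a lepton universal shift is preferred.
\item A fit of complex WCs to $B^0\to K^{*0}\mu^+\mu^-$ data places ${\rm Re}\,C_9$ about $0.8$ below its SM value, at $2.1\sigma$, and finds no significant CP violation~\cite{LHCbCP}.
\item It is still debated whether the shift is new physics (NP) or a nonlocal hadronic effect, possibly with large strong phases~\cite{ACLM,ACS}.
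\end{enumerate}

The decay $B_s^*\to l^+l^-$ probes $C_9$ at $q^2\simeq29$ GeV$^2$, well above the charmonium resonances. Its SM branching ratio is about $10^{-11}$~\cite{GMC}. The inverse process $e^+e^-\to B_s^*$ was studied in refs.~\cite{GMC,KMP}. Production in $B_c$ decays was proposed in ref.~\cite{ABEG}, and LHCb has searched for the decay in $B_c^+\to\pi^+\mu^+\mu^-$~\cite{LHCbsearch}.

Kumbhakar and Saini~\cite{KS} used the longitudinal polarization asymmetry $\A_{LP}(\mu)$ to compare two NP solutions,
\begin{equation}
\text{(I)}\quad C_9^{NP}\neq0,\ \ C_{10}^{NP}=0,\qquad\qquad
\text{(II)}\quad C_9^{NP}=-C_{10}^{NP}\neq0 .
\end{equation}
They found that it separates the two for real WCs, and they identified two obstacles. For complex WCs their predictions overlapped. Moreover, the muon does not decay in the detector, so its spin is not observed. The asymmetry was revisited in ref.~\cite{KS2} and evaluated in a $Z'$ model in ref.~\cite{Maji}. To our knowledge neither obstacle has been overcome.

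In this work we overcome both. We then go beyond the comparison of two solutions by reconstructing general complex WCs, and by giving a discriminant that a strong phase cannot imitate.

The tools come from other processes. Reading a polarization from an angular or beam asymmetry is standard at the $Z$ pole~\cite{LEP}, and a double angular correlation like ours appears in $H\to ZZ\to4l$~\cite{CMMZ}. Form-factor-free ratios with the same dependence on the WCs are known for $B\to K^*l^+l^-$ at low recoil~\cite{BHvD}. The sensitivity of a forward-backward CP asymmetry to ${\rm Im}\,C_{10}$ was pointed out in ref.~\cite{BHI}. Transversely polarized beams are reviewed in ref.~\cite{MP}. Semileptonic $B_c$ decays were suggested as a source of $B_s^*$ mesons in ref.~\cite{ABEG}, and the radiative cascade that we use for calibration was calculated in ref.~\cite{CDL}.

In section II we express the asymmetry through angular distributions. In section III we derive the bounds for complex WCs, reconstruct the WCs, construct the new discriminant and estimate the event samples. Section IV contains our conclusions.

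\section{Calculation of the Polarization Asymmetry from Angular Distributions}

We treat $B_s^*$ as a narrow state, and neglect QED corrections and terms proportional to $V_{ub}V_{us}^*$. No approximation is made in QCD in this section.

\subsection{Helicity fractions in $B_s^*\to l^+l^-$}

For any interaction the decay has four helicity amplitudes $T_{\sigma\bar\sigma}$, where $\sigma$ and $\bar\sigma$ are the signs of the $l^-$ and $l^+$ helicities. We normalize them to $\sum|T_{\sigma\bar\sigma}|^2=1$ and define
\begin{equation}
\A=|T_{-+}|^2-|T_{+-}|^2,\qquad w=|T_{++}|^2+|T_{--}|^2 .
\end{equation}
The polarization asymmetries of $l^\pm$ are $\A_{LP}^\pm=\pm\A+|T_{++}|^2-|T_{--}|^2$. Hence $\A=(\A_{LP}^+-\A_{LP}^-)/2$.

Let the meson have spin projection $\lambda$ along an axis $\hat z$. Let $y$ be the cosine of the angle between $\hat z$ and the $l^-$ in the meson rest frame. The distribution in $y$ is $W_\lambda=\frac32\sum|T_{\sigma\bar\sigma}|^2\,|d^1_{\lambda,(\sigma-\bar\sigma)/2}|^2$~\cite{JW}, that is,
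\begin{align}
W_{\pm1}(y)&=\tfrac38\left[(1-w)(1+y^2)\mp2\A\,y\right]+\tfrac34\,w\,(1-y^2),\nonumber\\
W_0(y)&=\tfrac34(1-w)(1-y^2)+\tfrac32\,w\,y^2 .
\label{W}
\end{align}
We need the moments
\begin{equation}
\int y\,W_\lambda\,dy=-\frac{\lambda\A}{2},\qquad
\int(5y^2-1)W_{\pm1}\,dy=1-w,\qquad
\int(5y^2-1)W_{0}\,dy=2w .
\label{ymom}
\end{equation}
In the dominant decay $B_s^*\to B_s\gamma$ the photon has helicity $\pm1$, with equal probability by parity. Its distribution is therefore eq.~(\ref{W}) with $\A=w=0$.

For NP in vector, axial-vector and dipole operators, the amplitude is proportional to $\epsilon^\mu\,\bar l\gamma_\mu(V-U\gamma_5)l$, with~\cite{GMC,KS}
\begin{equation}
V=C_9^{eff}+\frac{2m_bf^T_{B_s^*}}{Mf_{B_s^*}}C_7^{eff}+C_9^{NP},\qquad U=-(C_{10}+C_{10}^{NP}),
\label{VU}
\end{equation}
where $M=m_{B_s^*}$. Chirality-flipped WCs simply add to the unflipped ones, because only the parity-even quark bilinears contribute. Nonlocal hadronic terms reach the leptons through a photon. Whatever their size, they enter only $V$.

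We define $\beta^2=1-4m_l^2/M^2$ and $\rho^2=1+2m_l^2/M^2$. The helicity amplitudes satisfy
\begin{equation}
|T_{-+}|^2:|T_{+-}|^2:|T_{++}|^2:|T_{--}|^2=|V+\beta U|^2:|V-\beta U|^2:(\rho^2-1)|V|^2:(\rho^2-1)|V|^2 .
\end{equation}
It follows that $\A_{LP}^\pm=\pm\A$ and
\begin{equation}
\Gamma=\Gamma_0D,\qquad \A=\frac ND,\qquad w=\frac{(\rho^2-1)|V|^2}{D},
\label{GAw}
\end{equation}
where
\begin{equation}
D=\rho^2|V|^2+\beta^2|U|^2,\qquad N=2\beta\,{\rm Re}(VU^*),\qquad
\Gamma_0=\frac{\alpha_{em}^2G_F^2f_{B_s^*}^2M^3\beta}{96\pi^3}|V_{tb}V_{ts}^*|^2 .
\end{equation}
The expressions for $\Gamma$ and $\A$ agree with ref.~\cite{KS}.

\subsection{Polarization asymmetry from $B_c\to B_s^*l'\nu$}

Equation~(\ref{W}) gives access to $\A$ if the meson has a vector polarization. The mode $B_c\to B_s^*\pi$ produces only $\lambda=0$ and cannot be used. In $B_c\to B_s^*l'\nu$, however, the lepton $l'$ tags the spin. Its charge $Q=\pm1$ also tags the flavor, since the $B_s^*$ decays long before it can oscillate.

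We take $\hat z$ along the $B_s^*$ momentum in the $B_c$ rest frame, and reach the $B_s^*$ and $l'\nu$ rest frames by boosts along $\hat z$. Let $x$ be the cosine of the angle between $\hat z$ and $l'$ in the $l'\nu$ rest frame. We allow any mass for $l'$ and any dimension-six $c\to sl'\nu$ interaction with a left-handed neutrino.

The $B_c$ has spin zero, so the $l'\nu$ pair has $J_z=-\lambda$. A lepton bilinear without derivatives creates only $J\le1$. For $\lambda=\pm1$ the pair therefore has $J=1$. The neutrino helicity is fixed, so the helicity of $l'$ minus that of the neutrino is either $Q$ or $0$. These two cases do not interfere, and their angular factors are $d^1_{-\lambda,Q}$ and $d^1_{-\lambda,0}$.

Integration over the azimuth of the $B_s^*$ decay removes the interference between different $\lambda$. After integrating also over the $l'\nu$ mass, the normalized distribution is
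\begin{equation}
W(x,y)=\sum_{\lambda=0,\pm1}g_\lambda(x)\,W_\lambda(y),\qquad
g_\lambda(x)=\tfrac38\,a_\lambda(1-\lambda Qx)^2+\tfrac34\,b_\lambda(1-x^2)\quad(\lambda=\pm1).
\label{joint}
\end{equation}
All form factors and charged-current couplings are contained in the numbers $a_\lambda,b_\lambda\ge0$ and in the function $g_0$. These do not depend on how the $B_s^*$ decays. For $\lambda=\pm1$,
\begin{equation}
\int x\,g_\lambda\,dx=-\frac{\lambda Qa_\lambda}{2},\qquad \int(5x^2-1)\,g_\lambda\,dx=a_\lambda .
\label{xmom}
\end{equation}

We now combine eqs.~(\ref{ymom}) and (\ref{xmom}), and write $F=a_{+1}+a_{-1}$. In the dilepton sample the state $\lambda=0$ does not contribute to $\langle xy\rangle$, because $W_0$ is even. In the radiative sample it does not contribute to the moment of $5y^2-1$, because $w=0$. Thus
\begin{equation}
\langle xy\rangle_{ll}=\frac{Q\A F}{4},\qquad
\langle(5x^2-1)(5y^2-1)\rangle_\gamma=F .
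\end{equation}
For $F\neq0$ we obtain
\begin{equation}
\boxed{\ \A=\frac{4Q\,\langle xy\rangle_{ll}}{\langle(5x^2-1)(5y^2-1)\rangle_\gamma}\ }
\label{identity}
\end{equation}
The right-hand side contains only directions of momenta. The identity holds for $l=e,\mu,\tau$, for all form factors, and in any bin of the $l'\nu$ mass. It also holds for any $b\to sl^+l^-$ interaction, including tensor operators, since eq.~(\ref{W}) is general. The moments refer to true kinematics, so acceptance and neutrino reconstruction must be corrected for.

For a massless $l'$ with $V-A$ coupling, $b_\lambda=0$ and $g_0=\frac34(1-F)(1-x^2)$. The denominator of eq.~(\ref{identity}), evaluated in the dilepton sample, is then $(1-w)F$. For muons eq.~(\ref{GAw}) gives $w<8\times10^{-4}$. In this case the dimuon sample calibrates itself and the soft photon need not be detected.

\subsection{Resonant production with polarized beams}

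Consider $e^+e^-\to B_s^*\to B_s\gamma$, with the electron along $\hat z$ and $m_e$ neglected. Only the states with both beam spins along $+\hat z$ or both along $-\hat z$ annihilate. By crossing, they produce $\lambda=+1$ with amplitude $V-U$ and $\lambda=-1$ with amplitude $V+U$. Let the beam density matrices be $(1+\vec P\cdot\vec\sigma)/2$ and $(1+\vec P'\cdot\vec\sigma)/2$. The meson density matrix is then, up to a common factor,
\begin{align}
R_{\pm\pm}&=|V\mp U|^2(1\pm P_z)(1\pm P'_z),\nonumber\\
R_{+-}&=(V-U)(V+U)^*(P_x-iP_y)(P'_x-iP'_y).
\label{R}
\end{align}
We sum over all $B_s$ decays. The $B_s^*$ and $\bar B_s^*$ rates then add, and we denote the average over the two flavors by a bar, with $\Abar=\overline N/\overline D$.

For a longitudinally polarized electron beam and unpolarized positrons, the trace of $R$ gives
\begin{equation}
\sigma(P_z)=\sigma(0)\left[1-P_z\,\Abar(e)\right].
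\label{ALR}
\end{equation}

Next take the transverse configuration natural in a storage ring, $\vec P=P\hat y$ and $\vec P'=-P'\hat y$. A meson with unit polarization vector $\vec\epsilon$ emits the photon along $\hat n=(\theta,\phi)$ with weight $1-|\vec\epsilon\cdot\hat n|^2$. Inserting $\vec\epsilon_{\pm1}=\mp(\hat x\pm i\hat y)/\sqrt2$, we find a distribution proportional to $(1+\cos^2\theta)\,{\rm tr}R+2\sin^2\theta\,{\rm Re}(R_{+-}e^{2i\phi})$. Since $(V-U)(V+U)^*=|V|^2-|U|^2+2i\,{\rm Im}(VU^*)$, this is
\begin{equation}
\frac1\sigma\frac{d\sigma}{d\Omega}=\frac{3}{16\pi}\left[1+\cos^2\theta+PP'\sin^2\theta\,(S_1\cos2\phi-S_2\sin2\phi)\right],
\label{phi}
\end{equation}
with
\begin{equation}
S_1=\frac{\overline{|V|^2}-\overline{|U|^2}}{\overline D}=\frac{4\langle\cos2\phi\rangle}{PP'},\qquad
S_2=\frac{2\,\overline{{\rm Im}(VU^*)}}{\overline D}=-\frac{4\langle\sin2\phi\rangle}{PP'} .
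\label{S}
\end{equation}

\section{Results and Discussion}

Weak phases change sign under CP and strong phases do not. We therefore write
\begin{equation}
V_\pm=v+i(h\pm\eta_V),\qquad U_\pm=u\pm i\eta_A ,
\end{equation}
where the upper sign refers to $\bar B_s^*$ ($Q=-1$) and the lower one to $B_s^*$. Here $h$ is the absorptive part of the hadronic amplitude. In the SM, $v=v_0$, $u=c=-C_{10}$ and $\eta_V=\eta_A=0$. With $C_9^{NP}=\xi+i\eta$, the two solutions are
\begin{align}
\text{(I)}&\quad v=v_0+\xi,\quad u=c,\quad\eta_V=\eta,\quad\eta_A=0,\nonumber\\
\text{(II)}&\quad v=v_0+\xi,\quad u=c+\xi,\quad\eta_V=\eta_A=\eta .
\end{align}
In general,
\begin{align}
N_\pm&=2\beta\left(vu+\eta_V\eta_A\pm h\eta_A\right),\nonumber\\
D_\pm&=\rho^2\left(v^2+h^2+\eta_V^2\pm2h\eta_V\right)+\beta^2\left(u^2+\eta_A^2\right).
\label{ND}
\end{align}

\subsection{$\A_{LP}(\mu)$ with complex NP solutions}

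Let $N_0=2\beta vu$ and $D_0=\rho^2(v^2+h^2)+\beta^2u^2$, so that $\A_0=N_0/D_0$ is the asymmetry for real WCs. The terms linear in $\eta$ cancel in the CP average of eq.~(\ref{ND}), which leaves
\begin{equation}
\Abar_{\rm I}=\frac{N_0}{D_0+\rho^2\eta^2},\qquad
\Abar_{\rm II}=\frac{N_0+2\beta\eta^2}{D_0+(\rho^2+\beta^2)\eta^2}.
\end{equation}
For $vu>0$ the first expression decreases with $\eta^2$. The second is a weighted mean of $\A_0$ and
\begin{equation}
\A_\infty=\frac{2\beta}{\rho^2+\beta^2},
\end{equation}
and the weight of $\A_\infty$ grows with $\eta^2$. For muons $\A_\infty=0.9996$. Hence, for every $\eta$ and every $h$,
\begin{equation}
\boxed{\ \Abar_{\rm I}\le\A_0^{\rm I},\qquad \Abar_{\rm II}\ge\min\left(\A_0^{\rm II},\A_\infty\right)\ }
\label{sep}
\end{equation}
An imaginary part lowers the smaller prediction and moves the larger one towards $0.9996$. Any gap below $\A_\infty$ that exists for real WCs therefore survives for complex WCs with the same real parts.

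To extremize over the real parts we set $r=v/u$ and $k=h/u$, so that
\begin{equation}
\A_0=\frac{2\beta r}{\rho^2(r^2+k^2)+\beta^2}.
\end{equation}
This decreases with $|k|$ and increases with $r$ for $0<r<\beta/\rho$. In all the ranges used below $v_0<c$, $u>0$ and $0<r<\beta/\rho=0.9989$. The maximum for solution I is thus at the largest $\xi$ and $v_0$ and the smallest $h$. The minimum for solution II is at the smallest $\xi$ and $v_0$ and the largest $h$. Both are attained at $\eta=0$, so the resulting bounds are sharp over these ranges.

For a direct comparison we use the complex fit~\cite{Alok} adopted in ref.~\cite{KS}. It has $\xi=-1.1\pm0.2$ for solution I and $\xi=-0.8\pm0.3$ for solution II. We take two sets of SM inputs.
\begin{itemize}
\item[(a)] $v_0=3.74$, $h=0$ and $c=4.1$. These give $0.9955$, $0.8875$ and $0.9936$ for the SM and the two real solutions of ref.~\cite{KS}, where the quoted values are $0.9955$, $0.8877$ and $0.9936$.
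\item[(b)] $v_0=3.97\pm0.10$, $h=0.44\pm0.10$ and $c=4.2$. The central value of $v_0+ih$ follows from eq.~(\ref{VU}) with $C_9^{eff}=4.560+0.612i$, $C_7^{eff}=-0.384-0.111i$, $m_b=4.18$ GeV and $f^T_{B_s^*}/f_{B_s^*}=0.95/0.953$~\cite{GMC}. The allowance of $0.10$ combines in quadrature the estimates in ref.~\cite{GMC} for duality violation ($0.07$), the tensor decay constant ($0.06$) and the scale dependence ($0.04$). We vary $v_0$ and $h$ independently over these intervals.
\end{itemize}

\begin{table}[h]
\centering
\tabcolsep 6pt
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
Inputs & Range of $\xi$ & $\Abar_{\rm I}(\mu)$ & $\Abar_{\rm II}(\mu)$ & $X_{\rm I}$ & $X_{\rm II}$\\
\hline
Ref.~\cite{KS} & $1\sigma$ & $0.91\pm0.13$ & $0.99\pm0.02$, $0.99\pm0.11$ & -- & --\\
\hline
(a) & $1\sigma$ & $\le0.937$ & $\ge0.991$ & $\le0.693$ & $\ge0.880$\\
(a) & $2\sigma$ & $\le0.957$ & $\ge0.989$ & $\le0.742$ & $\ge0.866$\\
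(b) & $1\sigma$ & $\le0.958$ & $\ge0.976$ & $\le0.755$ & $\ge0.893$\\
(b) & $2\sigma$ & $\le0.973$ & $\ge0.971$ & $\le0.803$ & $\ge0.882$\\
\hline\hline
\end{tabular}
\caption{Bounds valid for every value of ${\rm Im}\,C_9^{NP}$, rounded outwards. The two entries for solution II in the first row are the two branches of the complex fit. The observable $X$ is defined in eq.~(\ref{X}).}
\label{tab}
\end{table}

The bounds are listed in table~\ref{tab}. With inputs (a) the solutions remain separated even when the real parts vary by $2\sigma$. The overlap in ref.~\cite{KS} comes from symmetric error bars, which extend above the physical limit $\A=1$ and do not reflect the one-sided dependence on $\eta$.

With inputs (b) the solutions are separated at $1\sigma$ and just overlap at $2\sigma$. What limits the discrimination is the uncertainty in the real parts and in the hadronic amplitude. The weak phases do not limit it.

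\subsection{Determination of the complex Wilson coefficients}

We now allow arbitrary complex $C_9^{NP}$ and $C_{10}^{NP}$. Applying eq.~(\ref{identity}) to each charge of $l'$ gives $\A_\pm$. Normalizing each dilepton yield to its radiative yield gives $\Gamma_\pm$ in units of the radiative width, and any $B_c$ production asymmetry cancels. From eq.~(\ref{ND}),
\begin{equation}
D_+-D_-=4\rho^2h\eta_V,\qquad N_+-N_-=4\beta h\eta_A .
\label{odd}
\end{equation}
If $h\eta_V\ne0$, both $h$ and the normalization cancel in the ratio:
\begin{equation}
\frac{\rho^2}{\beta}\,\frac{\Gamma_+\A_+-\Gamma_-\A_-}{\Gamma_+-\Gamma_-}=\frac{\eta_A}{\eta_V}=-\frac{{\rm Im}\,C_{10}^{NP}}{{\rm Im}\,C_9^{NP}}
=\begin{cases}0&\text{for solution I},\\ 1&\text{for solution II}.\end{cases}
\label{K}
\end{equation}
Complex WCs thus provide a discriminant that needs no decay constant, charm-loop estimate or global fit. It is statistically demanding, because the CP asymmetry in the rate is only a few percent for $|\eta|\sim1$.

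Suppose further that $\Gamma_0$, the radiative width and $h\neq0$ are known. Then $D_\pm$ and $N_\pm$ are measured, and eq.~(\ref{odd}) gives $\eta_V$ and $\eta_A$. The CP-even part of eq.~(\ref{ND}) can be written as
\begin{equation}
(\rho v\pm\beta u)^2=\overline D\pm\rho\overline N-\rho^2h^2-(\rho\eta_V\pm\beta\eta_A)^2 .
\label{inv}
\end{equation}
The four measurements can be described by the amplitude of eq.~(\ref{VU}) if and only if both right-hand sides are non-negative. When they are, all four real parameters are determined, up to the overall sign of $(v,u)$ and the exchange $\rho v\leftrightarrow\beta u$.

\subsection{A linear discriminant in the $\tau$ and $e$ channels}

The asymmetry has two weaknesses. It is close to its maximum in the SM, so it responds to NP almost quadratically. It can also be lowered by a strong phase. For example, with the central inputs (b), $\xi=-0.8$ in solution I lowers $\Abar(\mu)$ only from $0.992$ to $0.955$. The SM with $h\simeq1.2$ would give the same value.

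Both weaknesses are absent in
\begin{equation}
X=\frac{\overline{{\rm Re}(VU^*)}}{\overline{|U|^2}}=\frac{vu+\eta_V\eta_A}{u^2+\eta_A^2},
\label{X}
\end{equation}
which never depends on $h$. For solution I,
\begin{equation}
\boxed{\ X_{\rm I}=\frac{v_0+{\rm Re}\,C_9^{NP}}{c}\ }
\label{XI}
\end{equation}
for all $h$ and $\eta$. For solution II, $X$ is a weighted mean of $v/u<1$ and $1$, so $X_{\rm II}\ge v/u$. This gives the last two columns of table~\ref{tab}, where the solutions are separated in every row.

The shift $\xi=-0.8$ indicated by current data lowers $X$ from $0.945\pm0.024$ to $0.755\pm0.024$. This is a $20\%$ effect, compared with $4\%$ in $\Abar(\mu)$. If the NP is lepton universal, $X$ can be measured in either of two channels.

For $B_s^*\to\tau^+\tau^-$, eq.~(\ref{GAw}) gives $\beta^2\overline{|U|^2}/\overline D=1-\rho^2\overline w/(\rho^2-1)$, where $\overline w$ is the rate-weighted CP average of $w$. Therefore
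\begin{equation}
X=\frac{\beta\,\Abar}{2\left[1-\left(1+M^2/2m_\tau^2\right)\overline w\right]} .
\end{equation}
The asymmetry comes from eq.~(\ref{identity}). By eq.~(\ref{ymom}), $w$ comes from
\begin{equation}
\langle5y^2-1\rangle_{ll}=F_T+(2-3F_T)\,w,\qquad F_T=\langle5y^2-1\rangle_\gamma ,
\end{equation}
where $F_T\neq2/3$ is the transverse fraction of the $B_s^*$. The $\tau$ direction is needed, but its spin is not. For muons the same formula holds, but $w$ is too small to be useful.

For $e^+e^-\to B_s^*$, eqs.~(\ref{ALR}) and (\ref{S}) give
\begin{equation}
X=\frac{\Abar}{1-S_1}.
\end{equation}
The remaining moment isolates the imaginary parts. Using $\overline{{\rm Im}(VU^*)}=hu$ and eq.~(\ref{ND}) with $\beta=\rho=1$, we find
\begin{equation}
\frac{S_2}{1-S_1}=\frac{hu}{u^2+\eta_A^2},\qquad
1-\Abar^{\,2}-S_1^2-S_2^2=\frac{4\left[(v\eta_A-u\eta_V)^2+h^2\eta_A^2\right]}{\overline D^{\,2}} .
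\end{equation}
A nonzero value of the second combination signals CP violation without flavor tagging, even when $h=0$. For solution I the system is solved completely:
\begin{equation}
\frac vc=\frac{\Abar}{1-S_1},\qquad \frac hc=\frac{S_2}{1-S_1},\qquad
\frac{\eta^2}{c^2}=\frac{1-\Abar^{\,2}-S_1^2-S_2^2}{(1-S_1)^2}.
\end{equation}
The absorptive hadronic amplitude is then measured rather than assumed, and no absolute rate is required.

One ambiguity remains. The amplitude depends on $v_0$ and a universal $\xi$ only through their sum. No observable in this decay can separate them, so $v_0$ must come from the operator product expansion at $q^2=M^2$.

\subsection{Required event samples}

We consider $n$ background-free dimuon events with a massless $V-A$ tag, and neglect $w$. Equation~(\ref{joint}) gives $\langle x^2y^2\rangle=F(2/5)^2+(1-F)(1/5)^2$. The radiative sample is far larger, so we neglect the error in $F$. The variance of the estimator in eq.~(\ref{identity}) is then
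\begin{equation}
\sigma^2(\A)=\frac1n\left[\frac{16(1+3F)}{25F^2}-\A^2\right].
\end{equation}
Ref.~\cite{CDL} predicts $F_T=0.413\pm0.004$ for $B_c\to B_s^*\mu\nu$. Taking $F\simeq0.4$ gives $\sigma(\A)\simeq2.8/\sqrt n$.

For comparison, suppose that every $\mu^+$ could be stopped without depolarization. Its decay positron is distributed as $1+\frac13\A\cos\theta$, and the corresponding moment has variance $(27-\A^2)/n$. The angular correlation needs about three times fewer events than this idealized measurement.

The $10\%$ precision discussed in ref.~\cite{KS} requires about $800$ events. Separating the central predictions for inputs (b), $0.925$ and $0.990$, at $3\sigma$ requires about $2\times10^4$. With $\mathcal B(B_c\to B_s^*l'\nu)\simeq0.06$ for $e$ and $\mu$ together~\cite{CDL}, even the smaller sample needs about $10^{15}$ $B_c$ mesons. This is well beyond the LHC~\cite{ABEG}.

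In resonant production, eq.~(\ref{phi}) gives $\sigma(S_1)\le\sqrt{8/n}\,/(PP')$. The shift $\xi=-0.8$ changes $S_1$ from $-0.05$ to $-0.27$, which is a $3\sigma$ effect with about $1.6\times10^3/(PP')^2$ events. The effective cross section is about $1$ ab for an energy spread of $1$ MeV~\cite{GMC}, so this too is beyond existing colliders.

\section{Conclusions}

The longitudinal polarization asymmetry in $B_s^*\to\mu^+\mu^-$ discriminates between the $C_9$ and $C_9=-C_{10}$ solutions at least as well for complex WCs as for real ones. This is the content of eq.~(\ref{sep}), and it reverses the earlier conclusion for the complex case. The asymmetry also needs no spin measurement, since eq.~(\ref{identity}) gives it from angular moments in $B_c\to B_s^*l'\nu$ for arbitrary form factors.

With the flavor tag supplied by the same decay, eqs.~(\ref{odd})--(\ref{inv}) determine general complex WCs up to a fourfold ambiguity. The ratio of their imaginary parts is free of hadronic input. In the $\tau$ and $e$ channels, the observable $X$ responds linearly to a shift in ${\rm Re}\,C_9$ and is unaffected by the absorptive part of the charm loop. Its relative change under the currently indicated shift is about five times that of the asymmetry.

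These results do not increase the very small rate of the decay, and the dispersive part of the charm loop still has to be calculated.

\begin{thebibliography}{99}
\bibitem{ACLM} P.~Alvarez-Cartelle, B.~Capdevila, E.~Lunghi and J.~Matias, arXiv:2605.06567.
\bibitem{RK} LHCb Collaboration, Phys. Rev. Lett. {\bf 131}, 051803 (2023).
\bibitem{LHCbCP} LHCb Collaboration, Phys. Rev. Lett. {\bf 137}, 061801 (2026), arXiv:2605.07582.
\bibitem{ACS} W.~Altmannshofer, S.~G.~Christensen and P.~Stangl, arXiv:2603.27753.
\bibitem{GMC} B.~Grinstein and J.~Martin Camalich, Phys. Rev. Lett. {\bf 116}, 141801 (2016), arXiv:1509.05049.
\bibitem{KMP} A.~Khodjamirian, T.~Mannel and A.~A.~Petrov, JHEP {\bf 11}, 142 (2015), arXiv:1509.07123.
\bibitem{ABEG} F.~Abudin\'en, T.~Blake, U.~Egede and T.~Gershon, arXiv:2202.03916.
\bibitem{LHCbsearch} LHCb Collaboration, arXiv:2409.17209.
\bibitem{KS} S.~Kumbhakar and J.~Saini, arXiv:1807.04055.
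\bibitem{KS2} S.~Kumbhakar and J.~Saini, arXiv:1907.01305.
\bibitem{Maji} P.~Maji {\it et al.}, arXiv:2101.09213.
\bibitem{LEP} ALEPH, DELPHI, L3, OPAL and SLD Collaborations, Phys. Rept. {\bf 427}, 257 (2006).
\bibitem{CMMZ} S.~Y.~Choi, D.~J.~Miller, M.~M.~M\"uhlleitner and P.~M.~Zerwas, Phys. Lett. B {\bf 553}, 61 (2003).
\bibitem{BHvD} C.~Bobeth, G.~Hiller and D.~van Dyk, JHEP {\bf 07}, 098 (2010).
\bibitem{BHI} G.~Buchalla, G.~Hiller and G.~Isidori, Phys. Rev. D {\bf 63}, 014015 (2000), hep-ph/0006136.
\bibitem{MP} G.~Moortgat-Pick {\it et al.}, Phys. Rept. {\bf 460}, 131 (2008).
\bibitem{CDL} P.~Colangelo, F.~De Fazio and F.~Loparco, arXiv:2102.05365.
\bibitem{JW} M.~Jacob and G.~C.~Wick, Annals Phys. {\bf 7}, 404 (1959).
\bibitem{Alok} A.~K.~Alok {\it et al.}, Phys. Rev. D {\bf 96}, 015034 (2017).
\end{thebibliography}

\end{document}
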